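\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title{Isocrystals and midpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornut and Nicole showed that the points of a Bruhat--Tits building least
displaced by the Frobenius of a $G$-isocrystal form a copy of the building of
its automorphism group. We give a short proof, whose metric part is one
triangle inequality and the uniqueness of midpoints.
\end{abstract}

\maketitle

\section{Introduction}

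An isocrystal over $\overline{\mathbb{F}}_p$ is determined by its slopes, but
its lattices can occupy many positions relative to the Frobenius. Motivated by
Oort's minimal crystals, Cornut and Nicole \cite{CN} let the Frobenius of a
$G$-isocrystal act on the extended building of $G$, and call the set where its
displacement is smallest the skeleton. Their main theorem says that this
smallest displacement is the length of the Newton morphism $\nu$, and that the
skeleton is the building of the automorphism group of the $G$-isocrystal.

Their proof has two halves. The first places the skeleton in the building of
the centralizer $M$ of $\nu$. It uses the theory of isometries of CAT(0) spaces
\cite[II.6]{BH} (restriction to convex subsets, passage to powers, existence
and parallelism of axes), and Rousseau's description of the union of a family
of parallel lines in a building \cite{Ro}. The second half works over a finite
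unramified field of definition, compares two Frobenius actions on the building
of $M$, and corrects their discrepancy by an explicit vector.

The proof below needs neither that theory of isometries, nor Rousseau's result,
nor a field of definition. By the Iwasawa decomposition, any point is $x=uy$
with $u$ unipotent and $y$ in the building of $M$. For a suitable power $\F^s$
of the Frobenius, the triangle $x,\F^sx,\F^{2s}y$ bounds the displacement of
$x$ from below. If the bound is attained, then $\F^sx$ and $\F^sy$ are
midpoints of the same segment, so $x=y$. The second half is reduced to taking
the barycentre of a finite orbit in an affine space, and this also shows that
the skeleton is non-empty.

The passage through $M$ and the equation $\F x=x+\nu$ of the skeleton are due
to Cornut and Nicole. Averaging is a standard way to make a map of buildings
Galois equivariant, and our barycentre is a coordinate-free substitute for
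their correcting vector. The use of the Iwasawa decomposition to prove an
inequality and settle its equality case goes back to Bruhat and Tits
\cite[4.4.4]{BT1}, and underlies Kottwitz's Hodge--Newton decomposition
\cite{Ko03}. The closest metric argument is that of Ramos-Cuevas
\cite[\S\S2--3]{RC}, who estimates displacements by following rays until they
enter the parallel set of an axis, starting from the theory of axes. Our inputs
are the general facts on isocrystals and buildings stated in Section~2 and
\S\S3.1--3.5. No result of \cite{CN} is used.

\section{Isocrystals}

\subsection{}
As in \cite[\S3.6]{CN}, $G$ is any connected reductive $\Q_p$-group, $L$ is the
completion of $\Q_p^{nr}$, and $\sigma$ is its Frobenius. Fix $b\in G(L)$ and
put
\[
\F=(b,\sigma)\in G(L)\rtimes\langle\sigma\rangle,
\qquad \phi=\Int(b)\circ\sigma .
\]
Thus $\phi$ is conjugation by $\F$. It acts on the $L$-points, subgroups and
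cocharacters of $G_L$.

\subsection{}
Let $\nu=\nu_b$ be the Newton morphism of $b$, the rational cocharacter of
$G_L$ which induces the slope grading in every representation. Let $M$ be its
centralizer, a Levi subgroup of $G_L$. By \cite[4.3, 4.4]{Ko85}, we have
$\phi(\nu)=\nu$, and there are $c\in G(L)$ and an integer $r\geq1$ such that
$r\nu$ is a cocharacter and
\begin{equation}\label{eq:Ko}
\F^r=z\tau,\qquad\text{where}\quad z=(r\nu)(p),\quad \tau=c\,\sigma^rc^{-1}.
\end{equation}

\subsection{}\label{s:J}
Let $J=J_b$ be the automorphism group of the $G$-isocrystal. It is a
$\Q_p$-group, and $J(\Q_p)$ is the centralizer of $\F$ in $G(L)$. The inclusion
$J(\Q_p)\subset G(L)$ extends to a canonical isomorphism $J_L\simeq M$, under
which the Frobenius of $J_L$ becomes $\phi$ \cite[3.3 and Appendix~A]{Ko97}. We
identify $J_L$ with $M$.

\subsection{}
Let $MU$ be the parabolic subgroup of $G_L$ attached to $-r\nu$, with unipotent
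radical $U$. By definition, for $u\in U(L)$ the map
$t\mapsto(r\nu)(t)^{-1}u\,(r\nu)(t)$ extends to the affine line with value $1$
at $0$. Taking $t=p^n$ gives, in the $p$-adic topology,
\begin{equation}\label{eq:contr}
z^{-n}uz^n\longrightarrow1\qquad(n\to+\infty).
\end{equation}

\section{Buildings}

In this section $H$ is a connected reductive $\Q_p$-group, which will be $G$ or
$J$.

\subsection{}
For $K=\Q_p$ or $L$, let $\I(H,K)$ be the extended Bruhat--Tits building
\cite[\S2]{Ti}, and let $V(H,K)$ be the real vector space spanned by the
central $K$-cocharacters of $H$. This space acts freely on $\I(H,K)$ by
translations, which commute with $H(K)$.

The building $\I(H,L)$ is the union of the apartments $\A_H(S)$, indexed by the
maximal split tori $S$ of $H_L$ and permuted transitively by $H(L)$. The
apartment $\A_H(S)$ is an affine space under $X_*(S)\otimes\R\supset V(H,L)$.
We normalize this structure so that $\mu(p)$ acts on it as $x\mapsto x+\mu$ for
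$\mu\in X_*(S)$. (The opposite sign, used in \cite{Ti}, gives the same
theorem.) The group $H(L)\rtimes\langle\sigma\rangle$ acts on $\I(H,L)$, and
each of its elements $\gamma$ satisfies
\begin{equation}\label{eq:transport}
\gamma\A_H(S)=\A_H(\gamma(S)),\qquad \gamma(x+v)=\gamma x+\gamma(v)
\end{equation}
for $x\in\A_H(S)$ and $v\in X_*(S)\otimes\R$. The stabilizer of a point in
$H(L)$ is open \cite[3.4.1]{Ti}.

\subsection{}
Put $\I=\I(G,L)$. Fix on it any of the usual metrics $d$, Euclidean on
apartments and invariant under $G(L)\rtimes\langle\sigma\rangle$. Any two
points $x,x'$ lie in an apartment, and the segment $[x,x']$ of this apartment
is the only geodesic between them \cite[7.4.18, 7.4.20]{BT1}, \cite[2.3]{Ti}:
\begin{equation}\label{eq:geod}
d(x,m)+d(m,x')=d(x,x')\quad\Longrightarrow\quad m\in[x,x'].
\end{equation}

\subsection{}\label{s:descent}
Unramified descent \cite[2.6.1]{Ti} and invariance under completion
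\cite[2.1.3]{La} give
\begin{equation}\label{eq:descent}
\I(H,L)^\sigma=\I(H,\Q_p),\qquad V(H,L)^\sigma=V(H,\Q_p).
\end{equation}

It is also well known that \emph{every point of $\I$ is fixed by a positive
power of $\sigma$}. We recall why. Let $o\in\I$ be fixed by $\sigma$. Since
$\sigma$ is isometric on $L$ and $\Q_p^{nr}$ is dense, $\sigma^{n!}(g)\to g$
for all $g\in G(L)$. The stabilizer of $o$ is open, so every point $go$ is
$\sigma$-periodic. By \eqref{eq:geod}, the periodic points form a convex set.
Finally, any point lies in an apartment $\A_G(S)$ through $o$, and this
apartment is the convex hull of the points $\mu(p)o$, $\mu\in X_*(S)$.

\subsection{}\label{s:Levi}
The maximal split tori $S$ of $M$ are also maximal split in $G_L$. Let
$\I_M\subset\I$ be the union of their apartments $\A_G(S)$. It is stable under
$M(L)$ and $\F$. Call \emph{Levi identification} an $M(L)$-equivariant
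bijection
\[
\theta:\I(J,L)=\I(M,L)\longrightarrow\I_M
\]
which, for each such $S$, maps $\A_J(S)$ onto $\A_G(S)$ and commutes there with
the translations by $X_*(S)\otimes\R$. Such bijections exist for every Levi
subgroup \cite[4.2.18]{BT2}, \cite[2.1.4, 2.1.5]{La}. In particular $V=V(J,L)$
acts on $\I_M$ by translations commuting with $M(L)$. We have $\nu\in V$.
Following \cite{CN}, we write $\min(\nu)$ for the length of $\nu$ in any of
these $M(L)$-conjugate apartments $\A_G(S)$.

\emph{The set $\Theta$ of Levi identifications is an affine space under $V$.}
Indeed, two of them differ on $\A_J(S)$ by a vector $v\in X_*(S)\otimes\R$. By
equivariance $v$ is fixed by the Weyl group of $(M,S)$, so $v\in V$. By
equivariance again, they differ by $v$ everywhere. In particular, an element of
$\Theta$ is determined by its value at one point.

\subsection{}
Let $U_0$ be the unipotent radical of a minimal parabolic subgroup of $G_L$
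containing a maximal split torus $S$. The Iwasawa decomposition
\cite[7.3.1]{BT1} says that $\I=U_0(L)\cdot\A_G(S)$. Take $S$ inside $M$ and
the minimal parabolic inside $MU$. Then $U_0=U\rtimes(U_0\cap M)$, and so
\begin{equation}\label{eq:Iw}
\I=U(L)\cdot\I_M .
\end{equation}

\subsection{Isometries}
Given an isometry $f$ of $\I$, let $\min(f)=\inf_x d(x,fx)$, and let $\Min(f)$
be the set where the infimum is attained. When this set is non-empty, $f$ is
called semisimple. The following observation is all that we need about
isometries.

\begin{prop}\label{p:mid}
Let $x,y\in\I$. Suppose that, for an integer $s\geq1$ and a real $\ell\geq0$,
\[
d(y,f^sy)=d(x,f^sy)=s\ell\quad\text{and}\quad d(x,f^{2s}y)=2s\ell .
\]
Then $d(x,fx)\geq\ell$. If equality holds, then $x=y$ and $fy\in[y,f^sy]$.
\end{prop}

\begin{proof}
Since $f^s$ is an isometry, both $f^sx$ and $f^sy$ are at distance $s\ell$ from
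$f^{2s}y$. Hence
\[
2s\ell=d(x,f^{2s}y)\leq d(x,f^sx)+s\ell\leq s\,d(x,fx)+s\ell ,
\]
which is the inequality. If $d(x,fx)=\ell$, the same line gives
$d(x,f^sx)=s\ell$. By \eqref{eq:geod}, $f^sx$ and $f^sy$ are then both the
midpoint of $[x,f^{2s}y]$, so $x=y$. Finally
$d(y,fy)+d(fy,f^sy)\leq s\ell=d(y,f^sy)$, so $fy\in[y,f^sy]$.
\end{proof}

\subsection{The main theorem}
The following is \cite[Th\'eor\`eme~2]{CN}, with its uniqueness clause made
explicit.

\begin{thm}[Cornut--Nicole]
Let $b\in G(L)$ be arbitrary.
\begin{enumerate}
\item $\F$ is a semisimple isometry of $\I(G,L)$, with $\min(\F)=\min(\nu)$.
\item $\Min(\F)$ is stable under $J(\Q_p)$.
\item There is a $J(\Q_p)$-equivariant bijection $\I(J,\Q_p)\to\Min(\F)$,
canonical up to translation by $V(J,\Q_p)$. More precisely, the Levi
identifications which send $\I(J,\Q_p)$ into $\Min(\F)$ form exactly one orbit
under $V(J,\Q_p)$, and each restricts to such a bijection.
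\end{enumerate}
\end{thm}

\begin{proof}
Assertion (2) holds because $J(\Q_p)$ acts by isometries commuting with $\F$.
For the others, we first follow a point of $\I_M$ under high powers of $\F$.

\begin{lem}\label{l:power}
Let $y\in\I_M$ and $u\in U(L)$. For all sufficiently divisible $s\geq1$, we
have $\F^sy=y+s\nu$, and $u$ fixes this point.
\end{lem}

\begin{proof}
As $\phi(\nu)=\nu$ and $\sigma(p)=p$, the element $z$ of \eqref{eq:Ko} commutes
with $\F$, hence with $\tau$. By \S\ref{s:descent} applied to $c^{-1}y$, we
have $\tau^ny=y$ for all sufficiently divisible $n$, and then
\[
\F^{rn}y=z^n\tau^ny=z^ny=y+rn\nu .
\]
By \eqref{eq:contr}, $z^{-n}uz^n$ lies in the open stabilizer of $y$ for all
large $n$. This says that $u$ fixes $z^ny$.
\end{proof}

\begin{lem}\label{l:min}
Every $x\in\I$ satisfies $d(x,\F x)\geq\min(\nu)$, with equality if and only if
$x\in\I_M$ and $\F x=x+\nu$.
\end{lem}

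\begin{proof}
Put $\ell=\min(\nu)$. By \eqref{eq:Iw}, $x=uy$ with $u\in U(L)$ and $y\in\I_M$.
Choose $s$ so that Lemma~\ref{l:power} applies to $s$ and $2s$. For $k=s$ and
$k=2s$,
\[
d(x,\F^ky)=d(uy,u\F^ky)=d(y,\F^ky)=d(y,y+k\nu)=k\ell .
\]
Proposition~\ref{p:mid} now gives $d(x,\F x)\geq\ell$. In case of equality, it
shows that $x=y\in\I_M$ and that $\F x$ is the point of $[x,x+s\nu]$ at
distance $\ell$ from $x$, namely $x+\nu$. The converse is the definition of
$\ell$.
\end{proof}

It remains to solve the equation $\F x=x+\nu$ in $\I_M$. Write $\sigma_J$ for
the action of $\sigma$ on $\I(J,L)$, and fix a point $o\in\I(J,\Q_p)$.

\begin{lem}\label{l:bary}
The set $\Theta_0$ of those $\theta\in\Theta$ which satisfy
\begin{equation}\label{eq:inter}
\F\theta(x)=\theta(\sigma_Jx)+\nu\qquad\text{for all }x\in\I(J,L)
\end{equation}
is a non-empty affine space under $V(J,\Q_p)$. An element of $\Theta$ belongs
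to $\Theta_0$ as soon as it satisfies \eqref{eq:inter} at $x=o$.
\end{lem}

\begin{proof}
By \S\ref{s:J} and \eqref{eq:transport}, the bijections $\sigma_J$ of $\I(J,L)$
and $\F$ of $\I_M$ obey the same three rules. They carry the action of
$m\in M(L)$ to that of $\phi(m)$, the apartment of $S$ to that of $\phi(S)$,
and the translation by $v$ to the translation by $\phi(v)$. Therefore
\[
T\theta=\F\circ\theta\circ\sigma_J^{-1}-\nu
\]
defines a map $T:\Theta\to\Theta$. It is affine, since
$T(\theta+v)=T\theta+\phi(v)$, and its fixed set is $\Theta_0$.

Take any $\theta\in\Theta$. For sufficiently divisible $s$, Lemma~\ref{l:power}
gives
\[
(T^s\theta)(o)=\F^s\theta(o)-s\nu=\theta(o),
\]
so $T^s\theta=\theta$ by \S\ref{s:Levi}. The barycentre of
$\theta,T\theta,\dots,T^{s-1}\theta$ is thus fixed by $T$. Hence $\Theta_0$ is
a non-empty affine space under $V^\phi$, which is $V(J,\Q_p)$ by
\eqref{eq:descent}. Lastly, \eqref{eq:inter} at $o$ says that
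$(T\theta)(o)=\theta(o)$, and this forces $T\theta=\theta$.
\end{proof}

Let $\theta\in\Theta_0$. By \eqref{eq:inter}, $\F\theta(x)=\theta(x)+\nu$ if
and only if $\sigma_Jx=x$. Since $\theta$ has image $\I_M$, Lemma~\ref{l:min}
and \eqref{eq:descent} give
\[
\{x\in\I: d(x,\F x)=\min(\nu)\}=\theta\bigl(\I(J,\Q_p)\bigr).
\]
This set is non-empty, so the lower bound of Lemma~\ref{l:min} is attained and
the set is $\Min(\F)$. This proves (1). It also shows that $\theta$ restricts
to a bijection $\I(J,\Q_p)\to\Min(\F)$, which is equivariant under
$J(\Q_p)\subset M(L)$. Conversely, if $\theta'\in\Theta$ sends $o$ into
$\Min(\F)$, then $\F\theta'(o)=\theta'(o)+\nu$ by Lemma~\ref{l:min}, so
$\theta'\in\Theta_0$ by Lemma~\ref{l:bary}. This proves (3).
\end{proof}

\begin{rmk}
Pulling back $d$ by $\theta\in\Theta_0$ gives a metric on $\I(J,L)$ which is
Euclidean on apartments, independent of $\theta$, and invariant under $J(L)$
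and, by \eqref{eq:inter}, under $\sigma_J$. For this metric the bijections in
(3) are isometries.
\end{rmk}

\section{Example: $\GL_n$}

For $G=\GL_n$, view $\F=b\sigma$ as a semilinear automorphism of $N=L^n$, with
slope decomposition $N=\bigoplus N_\lambda$. The points of $\I$ are the
ultrametric norms $\alpha$ on $N$, where $|p|=1/p$ and
$\F\cdot\alpha=\alpha\circ\F^{-1}$. The subset $\I_M$ consists of the norms
with $\alpha(\sum v_\lambda)=\max\alpha(v_\lambda)$ for
$v_\lambda\in N_\lambda$, and adding $\nu$ multiplies such a norm by
$p^\lambda$ on $N_\lambda$. For the standard metric, Lemma~\ref{l:min} reads
\[
d(\alpha,\F\cdot\alpha)^2\geq\sum_\lambda\lambda^2\dim N_\lambda ,
\]
with equality exactly when $\alpha\in\I_M$ and
$\alpha(\F v)=p^{-\lambda}\alpha(v)$ for all $\lambda$ and $v\in N_\lambda$.
This is the description of the skeleton in \cite[\S4]{CN}, where the balls of
these norms are related to Oort's minimal crystals.

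Here $\phi$ acts trivially on $V$, because each $N_\lambda$ is $\F$-stable. The
map $T$ of Lemma~\ref{l:bary} is then a translation with a fixed point, hence
the identity. For $\GL_n$, every Levi identification therefore carries
$\I(J,\Q_p)$ onto the skeleton.

\end{document}
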